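\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\oo}{\omega}
\newcommand{\vare}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\keywords{Navier-Stokes equations, Euler equations, inviscid limit,
concentration-cancellation, vorticity maximal function}

\begin{document}
\title[Interior vorticity and the inviscid limit]
{Interior vorticity and the inviscid limit: a short proof}
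\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Constantin, Lopes Filho, Nussenzveig Lopes and Vicol showed that a weak
vanishing viscosity limit of 2D Navier-Stokes flows in a bounded domain solves
the Euler equations if, in the interior, the vorticities are bounded in $L^1$
and do not concentrate. We derive their theorem from the Arzel\`a-Ascoli
theorem and one elementary inequality, applied to the difference of two viscous
flows. Neither the Green's function of the domain nor the vorticity of the
limit is used. The argument also shows that the $L^1$ hypothesis can be omitted.
\end{abstract}

\maketitle

A slightly viscous fluid generates vorticity at a solid wall, and the energy
bound alone does not justify passing to the limit in the nonlinear term as the
viscosity vanishes. Kato's criterion \cite{Kato} characterizes convergence to a
smooth Euler flow through the dissipation near the wall. Constantin and Vicol
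\cite{CV} proposed instead to impose conditions only in the interior, and to
ask only that the limit be a weak solution; see also \cite{DN,BLN}. In
\cite[Theorem 1]{CLNV}, Constantin, Lopes Filho, Nussenzveig Lopes and Vicol
found interior conditions weak enough to allow vortex sheets. The purpose of
this note is to give a short, self-contained proof of their result
(Theorem~\ref{main} below). A few more lines remove one of its three
hypotheses, along with all restrictions on the domain and the boundary
condition (Proposition~\ref{local}).

The underlying cancellation was discovered by Delort \cite{Delort}; see
\cite{Gerard} for an exposition and \cite{EM} for a proof through Hardy spaces.
Schochet \cite{Schochet} reduced it, in the full plane, to a symmetrization of
the Biot-Savart kernel. His argument is the closest to ours, and it is also the
basis of \cite{LNX,CLNV}. In that approach one writes the nonlinearity as an
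integral against $\oo^n\otimes\oo^n$ and then studies the limit vorticity
$\oo^\infty$. One shows that it is a measure, that the tensor products
converge, that $\oo^\infty\otimes\oo^\infty$ does not charge the diagonal, and
that the resulting vorticity equation implies the equation for the velocity.
Here we keep Schochet's symmetrization and dispense with all four of these
steps, by applying it to the difference of two members of the sequence.

Fix $T>0$ and a smooth, bounded, connected and simply connected domain
$\Omega\subset\R^2$. The Navier-Stokes system with viscosity $\nu>0$ and the no
slip condition reads
\begin{equation}\label{NS}
\left\{
\begin{array}{ll}
\partial_t\bu+(\bu\cdot\nabla)\bu+\nabla p=\nu\Delta\bu,\quad \dv\bu=0,
 & \text{ in }(0,T)\times\Omega,\\
\bu=0, & \text{ on }(0,T)\times\partial\Omega,\\
\bu(0,\cdot)=\bu_0, & \text{ in }\Omega.
\end{array}
\right.
\end{equation}
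We write $(a_1,a_2)^\perp=(-a_2,a_1)$,
$\nabla^\perp=(-\partial_{x_2},\partial_{x_1})$ and
$\curl\bu=\nabla^\perp\cdot\bu$. A \emph{test field} is a vector field in
$C^\infty_c((0,T)\times\Omega)$ which is divergence free in $x$. A Leray-Hopf
solution of \eqref{NS} satisfies, for every test field $\Psi$,
\begin{equation}\label{weakNS}
\frac{d}{dt}\int_\Omega\Psi\cdot\bu\,dx
=\int_\Omega(\partial_t\Psi+\nu\Delta\Psi)\cdot\bu
 +\nabla\Psi:\bu\otimes\bu\,dx
\qquad\text{in }\mathcal{D}'(0,T).
\end{equation}

\begin{definition}\label{weakEuler}
We call $\bu\in L^\infty(0,T;L^2(\Omega))$ a \emph{weak solution} of the Euler
equations if $\dv\bu(t,\cdot)=0$ in $\mathcal{D}'(\Omega)$ for almost every $t$
and if, for every test field $\Phi$,
\begin{equation}\label{Euler}
\int_0^T\!\!\int_\Omega\partial_t\Phi\cdot\bu+\nabla\Phi:\bu\otimes\bu\,dxdt=0.
\end{equation}
\end{definition}

The result to be proved is the following.

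\begin{theorem}[\cite{CLNV}]\label{main}
Let $\bu^n\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;H^1_0(\Omega))$ be
Leray-Hopf solutions of \eqref{NS} with positive viscosities $\nu_n\to0$, and
let $\oo^n=\curl\bu^n$. Suppose that
\begin{enumerate}
\item $\bu^n\rightharpoonup\bu^\infty$ weak-$\ast$ in
$L^\infty(0,T;L^2(\Omega))$;
\item for every compact $\K\subset\Omega$,
\[
C_\K\equiv\sup_n\sup_{t\in(0,T)}\|\oo^n(t,\cdot)\|_{L^1(\K)}<\infty;
\]
\item for every compact $\K\subset\Omega$,
\[
\vare_\K(r)\equiv\sup_n\int_0^T\Big(\sup_{x\in\K}
\int_{B(x;r)\cap\Omega}|\oo^n(t,y)|\,dy\Big)\,dt\to0\quad\text{as }r\to0.
\]
\end{enumerate}
Then $\bu^\infty$ is a weak solution of the Euler equations.
\end{theorem}

\begin{remark}
The quantity under the time integral in Assumption (3) is a local form of the
vorticity maximal function of DiPerna and Majda \cite{DM}. We denote it by
\[
M_{\K,r}(\oo)=\sup_{x\in\K}\int_{B(x;r)\cap\Omega}|\oo(y)|\,dy.
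\]
It is subadditive in $\oo$. Hence the bounds in (2) and (3) pass to the
differences $\oo^n-\oo^m$, at the cost of a factor $2$.
\end{remark}

\begin{remark}
The proof in \cite{CLNV} relies on estimates from \cite{ILNS} for the
Biot-Savart kernel of $\Omega$, and on the equivalence of \eqref{Euler} with an
interior weak vorticity formulation. That equivalence is of independent
interest, but it is not part of Theorem~\ref{main}, and we neither use nor
reprove it.
\end{remark}

\begin{remark}
Apart from Schochet's symmetrization, we borrow two ideas. Reducing the weak
continuity of a quadratic form to the case of a weakly null sequence is
customary in compensated compactness \cite{Tartar}. We subtract $\bu^m$ rather
than $\bu^\infty$, so that every vorticity we meet is a square integrable
function. Cutting off the fundamental solution of the Laplacian is the
classical construction of a parametrix. For related uses of compactly supported
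kernels in 2D flows see Serfati \cite{Serfati} and Lanthaler \cite{Lanthaler};
the latter estimates structure functions through the vorticity maximal
function.
\end{remark}

We now introduce this parametrix and state the inequality on which the proof
rests. Choose a radial $\chi\in C^\infty_c(B(0;1))$ equal to $1$ near the
origin, and let $G(z)=\frac1{2\pi}\chi(z)\log|z|$. Then
$\Delta G=\delta_0-\rho$ with $\rho\in C_c^\infty(B(0;1))$ radial, and
$c\equiv\sup_{z\neq0}|z||\nabla G(z)|$ is finite. For $r>0$ the functions
$G_r(z)=G(z/r)$ and $\rho_r(z)=r^{-2}\rho(z/r)$ are even, are supported in
$B(0;r)$, and satisfy
\begin{equation}\label{parametrix}
\Delta G_r=\delta_0-\rho_r,\qquad |\nabla G_r(z)|\le\frac{c}{|z|}.
\end{equation}
Convolutions are taken in space only, and functions with compact support in
$\Omega$ are extended by zero.

\begin{lemma}\label{key}
Let $\bv\in H^1_{\loc}(\Omega)$ and $\Phi\in C^\infty_c(\Omega)$ be divergence
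free vector fields, and let $\oo=\curl\bv$. Let $r>0$, and suppose that the
compact set $\K\subset\Omega$ contains the closed $r$-neighborhood of
$\supp\Phi$. Then
\begin{equation}\label{keyineq}
\Big|\int_\Omega\nabla\Phi:\bv\otimes\bv\,dx\Big|
\le c\,\|\nabla\Phi\|_{L^\infty}\|\oo\|_{L^1(\K)}\,M_{\K,r}(\oo)
+\|\bv\|_{L^2(\K)}\,\|\rho_r\ast(\oo\Phi)\|_{L^2(\K)}.
\end{equation}
\end{lemma}

We first deduce the theorem, and prove the lemma afterwards.

\begin{proof}[Proof of Theorem~\ref{main}]
By Assumption (1), the limit $\bu^\infty$ is divergence free and
$E\equiv\sup_n\|\bu^n\|_{L^\infty(0,T;L^2(\Omega))}$ is finite. Fix a test
field $\Phi$. Choose $r_0>0$ and a compact $\K\subset\Omega$ which contains the
closed $r_0$-neighborhood of $\supp\Phi(t,\cdot)$ for every $t$. Set
\[
Q(\bv)=\int_0^T\!\!\int_\Omega\nabla\Phi:\bv\otimes\bv\,dxdt,
\qquad
L=-\int_0^T\!\!\int_\Omega\partial_t\Phi\cdot\bu^\infty\,dxdt.
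\]
We have to show that $L=Q(\bu^\infty)$.

Integrating \eqref{weakNS} in time with $\Psi=\Phi$, and using Assumption (1)
and $\nu_n\to0$, we find that $Q(\bu^n)\to L$. In the expansion
\[
Q(\bu^n-\bu^m)=Q(\bu^n)+Q(\bu^m)
-\int_0^T\!\!\int_\Omega\nabla\Phi:(\bu^n\otimes\bu^m+\bu^m\otimes\bu^n)\,dxdt,
\]
the last term is weakly continuous in $\bu^m$ and in $\bu^n$ separately.
Therefore
\begin{equation}\label{defect}
\lim_{n\to\infty}\lim_{m\to\infty}Q(\bu^n-\bu^m)=2\big(L-Q(\bu^\infty)\big),
\end{equation}
and the same holds along any subsequence.

Next, fix $r\in(0,r_0)$ and let $\bg^n=\rho_r\ast(\oo^n\Phi)$, which vanishes
outside $(0,T)\times\K$. After an integration by parts, its components are
\[
g^n_j(t,y)=-\int_\Omega\Psi_{j,y}(t,x)\cdot\bu^n(t,x)\,dx,
\qquad
\Psi_{j,y}(t,x)=\nabla_x^\perp\big[\rho_r(y-x)\Phi_j(t,x)\big].
\]
Each $\Psi_{j,y}$ is a test field, and it is bounded uniformly in $(t,x,y)$, as
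is each of its derivatives in these variables. The energy bound $E$ thus
controls $\bg^n$ and $\nabla_y\bg^n$ and, through \eqref{weakNS}, also
$\partial_t\bg^n$. So $\{\bg^n\}$ is bounded in
$W^{1,\infty}((0,T)\times\R^2)$, and by the Arzel\`a-Ascoli theorem it has a
uniformly convergent subsequence.

Finally, apply Lemma~\ref{key} to $\bv=\bu^n-\bu^m$ at almost every time, and
integrate. By Assumptions (2) and (3),
\begin{equation}\label{difference}
|Q(\bu^n-\bu^m)|\le4c\,\|\nabla\Phi\|_{L^\infty}C_\K\,\vare_\K(r)
+2E\int_0^T\|\bg^n-\bg^m\|_{L^2(\K)}\,dt.
\end{equation}
The last term tends to zero as $m,n\to\infty$ along our subsequence, so
\eqref{defect} gives
\[
|L-Q(\bu^\infty)|\le2c\,\|\nabla\Phi\|_{L^\infty}C_\K\,\vare_\K(r).
\]
The left side depends neither on $r$ nor on the subsequence. Letting $r\to0$ we
obtain $L=Q(\bu^\infty)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
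Since $\bv\in H^1_{\loc}(\Omega)$ is divergence free, we have, in
$\mathcal{D}'(\Omega)$,
\[
\dv(\bv\otimes\bv)=\tfrac12\nabla|\bv|^2+\oo\bv^\perp,
\qquad
\Delta\bv^\perp=-\nabla\oo.
\]
Convolving the second identity with $G_r$ and using \eqref{parametrix} gives
\[
\bv^\perp=\rho_r\ast\bv^\perp-\nabla G_r\ast\oo
\]
almost everywhere on the open set $\{x:\overline{B(x;r)}\subset\Omega\}$, which
contains $\supp\Phi$. Now test the first identity with $\Phi$. As $\dv\Phi=0$
and $\rho_r$ is even,
\begin{align*}
\int_\Omega\nabla\Phi:\bv\otimes\bv\,dx
&=-\int_\Omega\oo\Phi\cdot\bv^\perp\,dx\\
&=\int_\K\!\int_\K\Phi(x)\cdot\nabla G_r(x-y)\,\oo(x)\oo(y)\,dydx
-\int_\K\bv^\perp\cdot\big[\rho_r\ast(\oo\Phi)\big]\,dy.
\end{align*}
The Cauchy-Schwarz inequality bounds the last integral by the last term of
\eqref{keyineq}. The double integral converges absolutely, because
$\nabla G_r\in L^1(\R^2)$ and $\oo\in L^2(\K)$. Following \cite{Schochet}, we
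exchange $x$ and $y$ and use that $\nabla G_r$ is odd to write it as
\[
\frac12\int_\K\!\int_\K\big(\Phi(x)-\Phi(y)\big)\cdot\nabla G_r(x-y)\,
\oo(x)\oo(y)\,dydx.
\]
The factor in front of $\oo(x)\oo(y)$ vanishes for $|x-y|\ge r$, and by
\eqref{parametrix} its absolute value is at most $c\|\nabla\Phi\|_{L^\infty}$.
Integrating first in $y$ and then in $x$ yields the first term on the right of
\eqref{keyineq}.
\end{proof}

The argument above takes place in a neighborhood of $\K$, and Assumption (2)
entered only in \eqref{difference}. We close by showing that the energy bound
can take its place.

\begin{prop}\label{local}
Let $\Omega\subset\R^2$ be any open set. Let
$\bu^n\in L^\infty(0,T;L^2_{\loc}(\Omega))\cap L^2(0,T;H^1_{\loc}(\Omega))$ be
divergence free and satisfy \eqref{weakNS} for all test fields, with
viscosities $\nu_n\to0$. Suppose that $\bu^n\rightharpoonup\bu^\infty$
weak-$\ast$ in $L^\infty(0,T;L^2(\K))$ for every compact $\K\subset\Omega$, and
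that Assumption (3) holds. Then $\bu^\infty$ is divergence free and satisfies
\eqref{Euler} for every test field. In particular, Theorem~\ref{main} is true
without Assumption (2).
\end{prop}

\begin{proof}[Proof of Proposition~\ref{local}]
The proof of Lemma~\ref{key} is valid in any open set. So is the proof of
Theorem~\ref{main} before its last paragraph, if we now take
$E=\sup_n\|\bu^n\|_{L^\infty(0,T;L^2(\K))}$. It remains to replace
\eqref{difference}.

Choose $r_1>0$ with $\vare_\K(r_1)\le1$, and cover $\K$ by $N$ balls of radius
$r_1$ centered in $\K$. Then
\[
\int_0^T\|\oo^n(t,\cdot)\|_{L^1(\K)}\,dt\le N\qquad\text{for all }n.
\]
For $\bv=\bu^n-\bu^m$, write inequality \eqref{keyineq} at time $t$ as
$q(t)\le a(t)+b(t)$, with the terms in the same order. We also have
$q(t)\le A\equiv4E^2\|\nabla\Phi\|_{L^\infty}$, and hence
\[
q(t)\le\min\{A,a(t)\}+b(t)\le\sqrt{A\,a(t)}+b(t).
\]
By the Cauchy-Schwarz inequality in time,
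\[
\int_0^T\sqrt{a(t)}\,dt
\le\big(c\,\|\nabla\Phi\|_{L^\infty}\big)^{1/2}(2N)^{1/2}
\big(2\vare_\K(r)\big)^{1/2}.
\]
Consequently
\[
|Q(\bu^n-\bu^m)|\le4E\,\|\nabla\Phi\|_{L^\infty}\sqrt{cN\vare_\K(r)}
+2E\int_0^T\|\bg^n-\bg^m\|_{L^2(\K)}\,dt.
\]
Passing to the limit along the subsequence on which $\bg^n$ converges
uniformly, we get from \eqref{defect} that
$|L-Q(\bu^\infty)|\le2E\|\nabla\Phi\|_{L^\infty}\sqrt{cN\vare_\K(r)}$. Since
$N$ does not depend on $r$, the right side tends to zero as $r\to0$.
\end{proof}

\end{document}
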